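\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}
\setlist{itemsep=1pt,topsep=3pt}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{claim}{Claim}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\ve}[1]{\mathbf{#1}}
\newcommand{\pmax}{p_{\max}}
\newcommand{\Cmax}{C_{\max}}
\newcommand{\wC}{\sum w_jC_j}
\newcommand{\size}[1]{\langle #1\rangle}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\collapse}{\mathsf{coNP}\subseteq\mathsf{NP}/\mathsf{poly}}
\DeclareMathOperator{\pos}{pos}

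\title{Optimal Scheduling Kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Makespan minimization on identical machines has a kernel whose size is some polynomial in the longest processing time $\pmax$. This was shown by Knop and Kouteck\'y, who also treated unrelated machines, weighted completion times and, given a fast separation routine, huge $N$-fold integer programming. How small can such a kernel be, and which of these parameters and assumptions are needed?

We show that the right exponent is two. The high-multiplicity problem has a kernel of $\Oh(\pmax^2\log\pmax)$ bits, and none of $\Oh(\pmax^{2-\varepsilon})$ bits unless $\collapse$. The exponent is also two when jobs are listed one by one, under an exponential version of this assumption. For $\tau$ job types on $\kappa$ kinds of unrelated machines we reach $\tau(\tau+\kappa)$ bits up to a logarithmic factor, and both terms are needed. For uniform machines we obtain a polynomial kernel in $\pmax$ alone.

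We also show that, unless $\collapse$, the parameter $\pmax$ cannot be replaced by $\tau+\log\pmax$ in the high-multiplicity setting, and the separation assumption for huge $N$-fold IP cannot be removed. The main lower bounds do not use cross-composition. They store a long table in the job multiplicities and let a hard problem decide which entry is read.
\end{abstract}

\section{Introduction}

A kernel is a preprocessing algorithm with a guarantee: in polynomial time, it replaces an instance by an equivalent one whose size depends only on a parameter~\cite{FLSZ}. Once a problem is known to have a kernel of polynomial size, one asks for the degree of the polynomial. Following Dell and van Melkebeek~\cite{DvM}, this degree has been determined for many graph and satisfiability problems. We determine it for makespan minimization on identical machines, $P||\Cmax$.

Knop and Kouteck\'y~\cite{KK} proved that $P||\Cmax$ has a polynomial kernel in the longest processing time $\pmax$. They also covered the \emph{high-multiplicity} version $P|HM|\Cmax$, where the number of machines and the number of jobs of each type are written in binary. Their proof ends with a generic $\NP$-completeness reduction and gives no explicit degree. For $\tau\le\pmax$ job types, Jansen, Kahler, and Wambsganz~\cite{JKW} found an equivalent instance of $\Oh(\tau^2\log\pmax)$ bits. Their algorithm takes time $\pmax^{\Oh(\tau)}$, so it is not a kernel. We are not aware of any earlier superlinear lower bound. Our main result is the following.

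\begin{restatable}{theorem}{thmMain}\label{thm:main}
\leavevmode
\begin{enumerate}[(a)]
\item $P|HM|\Cmax$ has a kernel of $\Oh(\pmax^2\log\pmax)$ bits, and $P||\Cmax$ has a kernel of $\pmax^2\log^{\Oh(1)}\pmax$ bits.
\item There is a constant $C$ such that $P|HM|\Cmax$ has no compression to $\Oh\bigl(\pmax^2/2^{C\sqrt{\log\pmax}}\bigr)$ bits, unless $\collapse$.
\item Under hypothesis \textup{(H)}, $P||\Cmax$ has no compression to $\Oh(\pmax^{2-\varepsilon})$ bits for any $\varepsilon>0$.
\end{enumerate}
\end{restatable}

A \emph{compression} is a kernel whose output may belong to any other problem. Hypothesis (H) is a weak, non-uniform form of the nondeterministic Exponential Time Hypothesis (cf.~\cite{CGIMPS}):
\begin{enumerate}
\item[(H)] For no $\delta>0$ are the unsatisfiable 3-CNF formulas with $k$ clauses recognized by nondeterministic circuits of size $2^{\Oh(k^{1-\delta})}$.
\end{enumerate}
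Part~(c) needs some assumption of exponential type; see Remark~\ref{rem:H}.

Let us define the general problems. Jobs come in $\tau$ \emph{types} and machines in $\kappa$ \emph{kinds}. A job of type $j$ has a weight $w_j\in\N$ and needs an integer time $p^i_j\ge1$ on a machine of kind $i$. Each job runs on one machine without interruption, and $C_j$ denotes its completion time. In $R|HM|\Cmax$ we ask whether all jobs can finish by time $T$. In $R|HM|\wC$ we ask whether $\wC\le\theta$ can be achieved. The letter $P$ stands for $\kappa=1$. Without $HM$, every job and machine is listed, and we speak of the \emph{standard} encoding. We use two small extensions. With \emph{deadlines}, each kind $i$ has its own bound $T_i$. With \emph{assignment costs}, we pay an extra $\gamma^i_j\in\N$ for each job of type $j$ on a machine of kind $i$.

The main theorem of~\cite{KK} compresses $R|HM|\Cmax$ and $R|HM|\wC$ to a size polynomial in $\tau+\kappa+\pmax$. We give explicit bounds.

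\begin{restatable}{theorem}{thmUpper}\label{thm:upper}
In time polynomial in the input length and $\pmax$, one can transform
\begin{enumerate}[(a)]
\item an instance of $R|HM|\Cmax$, possibly with deadlines, into an equivalent instance with deadlines that has $\Oh(\tau(\tau+\kappa)\log(\tau\kappa\pmax))$ bits;
\item an instance of $R|HM|\wC$ into an equivalent instance with assignment costs that has $\Oh((\tau\kappa)^4\log(\tau\kappa\pmax))$ bits.
\end{enumerate}
If $\kappa=1$, the output is an instance of the original problem, and in \textup{(b)} one can also achieve $\Oh(\tau^2\log(\tau\pmax)+\tau\log w_{\max})$ bits.
\end{restatable}

\begin{corollary}\label{cor:kernels}
\leavevmode
\begin{enumerate}[(a)]
\item For every $\varepsilon>0$, the bounds of Theorem~\ref{thm:upper}, increased by $\pmax^{\varepsilon}$, are attained in polynomial time.
\item In the standard encoding no increase is needed. Hence $R||\Cmax$ and $R||\wC$ have polynomial kernels in $\tau+\kappa+\log\pmax$.
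\item Makespan minimization on uniform machines, $Q|HM|\Cmax$, has a polynomial kernel in $\pmax$, with no restriction on the number or size of the speeds.
\end{enumerate}
\end{corollary}

In terms of $k=\tau+\kappa+\pmax$, the problem $R|HM|\Cmax$ thus compresses to $\Oh(k^2\log k)$ bits, and by Theorem~\ref{thm:main} the exponent is optimal. One would like to go further and drop $\kappa$, drop $\pmax$, or replace $\pmax$ by its logarithm in the high-multiplicity setting. None of this is possible.

\begin{restatable}{theorem}{thmLimits}\label{thm:limits}
Unless $\collapse$:
\begin{enumerate}[(a)]
\item $P|HM|\Cmax$ and $P|HM|\wC$ have no polynomial compression in $\tau+\log\pmax$;
\item huge $N$-fold IP has no polynomial compression in the block dimensions, even with one block type, one linking constraint, matrix entries in $[-2,2]$, and zero objective;
\item for every integer $c\ge1$ and $\varepsilon>0$, $R|HM|\Cmax$ with $\pmax=\Oh(\tau)$ and $\kappa=\Oh(\tau^c)$ has no compression to $\Oh(\tau^{c+1-\varepsilon})$ bits.
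\end{enumerate}
Unless the Exponential Time Hypothesis (ETH) fails:
\begin{enumerate}[(a),start=4]
\item $P||\Cmax$ has no polynomial kernel in $\tau$.
\end{enumerate}
\end{restatable}

\paragraph{Configuration LP.}
Our upper bounds follow the plan of~\cite{KK}: solve the Configuration LP and use a proximity theorem to fix most of the schedule. The proximity argument is the Steinitz technique of Eisenbrand and Weismantel~\cite{EW}, in the block-structured form of~\cite{CEHRW,KKLMO}. We apply it directly to exchanges of jobs, so that the number of machine kinds stays out of the exponent. We also balance machines of the same kind, as in~\cite{MW,JKW}, so that the remaining instance needs only one deadline per kind. As reported in~\cite{JKW}, the kernel of~\cite{KK} for $P||\Cmax$ already has size polynomial in $\tau+\log\pmax$, given time polynomial in $\pmax$. What Theorem~\ref{thm:upper} adds is the degree. The lower bounds are the main novelty of this paper.

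\paragraph{Hidden Indices.}
Why should $\pmax^2$ bits be needed? An instance has room for about $\pmax$ multiplicities of about $\pmax$ bits each. We store a table in these bits. The instance also encodes a few formulas, whose satisfiability pattern spells out an index, and it is feasible exactly if the table has a one at that index. A compression that is shorter than the table must forget many entries. A forgotten entry has a short certificate, and it cannot be the indexed one. Lemma~\ref{lem:index} turns this into short proofs of unsatisfiability.

The argument is related to the link between compression and private information retrieval found by Harnik and Naor~\cite{HN}. It borrows from the study of approximable sets~\cite{ABG}, and from the counting and minimax arguments of~\cite{FS,Drucker}. To obtain the exact exponent, we simulate any linear system with $L$ terms, and with arbitrarily large right-hand sides, by jobs of length $L^{1+o(1)}$ (Lemma~\ref{lem:sparse}). Chen, Jansen, and Zhang~\cite{CJZ} achieved near-linear job lengths for satisfiability, and non-averaging sets were used for bin packing in~\cite{JKMS}.

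\paragraph{Huge $N$-fold IP.}
The kernel of~\cite{KK} for quadratic huge $N$-fold IP assumes that the separation problem of the Configuration LP can be solved in polynomial time. Theorem~\ref{thm:limits}(b) shows that the statement is false without this assumption, unless $\collapse$. The obstacle is divisibility. The bricks may all contribute multiples of a prime that is hard to find, and then one cannot tell which residue of the right-hand side has to be kept.

\paragraph{Other Applications.}
Theorem~\ref{thm:main} applies verbatim to Bin Packing parameterized by the largest item size. Its lower bounds hold even for the bin capacity as the parameter. They also hold for $\wC$ with $w_j=p_j$. So the exponent two is optimal for $P|HM|\wC$ in the parameter $\tau+\pmax$ whenever the weights have $\Oh(\tau)$ bits.

\paragraph{Related Work---Scheduling.}
Mnich and Wiese~\cite{MW} showed that $P||\Cmax$ is fixed-parameter tractable in $\pmax$. Rohwedder~\cite{Rohwedder} obtained running time $\pmax^{\Oh(\tau)}n^{\Oh(1)}$ even on uniform machines, and Corollary~\ref{cor:kernels}(c) uses his pivot argument. Goemans and Rothvoss~\cite{GR} solved $P|HM|\Cmax$ in polynomial time for fixed $\tau$. Koana and Kumabe~\cite{KoKu} recently proved it fixed-parameter tractable in $\tau$; see also~\cite{JOS}.

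Jansen, Ohnesorge, and Pirotton~\cite{JOP} showed that a doubly exponential dependence on $\tau$ is necessary under ETH. Their instances have very long processing times and binary multiplicities, so they say nothing about the parameter $\tau+\log\pmax$ or about the standard encoding. We prove Theorem~\ref{thm:limits}(d) by adapting their construction. That $\kappa$ cannot be dropped altogether also follows from the lower bound for Set Cover in~\cite{DLS}; part~(c) gives the exact trade-off.

\section{Preliminaries}

We let $\N=\{0,1,\dots\}$ and $[n]=\{1,\dots,n\}$. Logarithms are binary, $\ve e_i$ is the $i$-th unit vector, and $\size I$ is the encoding length of $I$. Floors, maxima, and inequalities of vectors are taken coordinatewise. We write $\ve u\sqsubseteq\ve v$ if $u_iv_i\ge0$ and $|u_i|\le|v_i|$ for all $i$.

\subsection{Kernel and Compression}

A \emph{compression} of size $g$ is a polynomial-time algorithm which maps an instance with parameter $k$ to an equivalent instance of some fixed problem, of at most $g(k)$ bits. It is a \emph{kernel} if the target is the original problem and the new parameter is bounded in terms of $k$. In all our kernels the new parameter is polynomial in $k$. A polynomial compression of a strongly $\NP$-hard problem into a problem in $\NP$ yields a polynomial kernel, by composing it with a reduction back (cf.~\cite[Theorem~1.6]{FLSZ}). We use three standard tools.

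\begin{proposition}[Steinitz lemma~\cite{GS}]\label{prop:steinitz}
Vectors in $\mathbb R^d$ of $\ell_\infty$-norm at most $G$ that sum to zero can be ordered so that all partial sums have $\ell_\infty$-norm at most $dG$.
\end{proposition}

\begin{proposition}[Eisenbrand and Shmonin~\cite{ES}]\label{prop:es}
If $A$ is an integer matrix with $d$ rows and entries in $[-M,M]$, and $A\ve x=\ve b$ has a nonnegative integer solution, then it has one with at most $2d\log(4dM)$ nonzero entries.
\end{proposition}

\begin{proposition}[Frank and Tardos~\cite{FT}]\label{prop:ft}
Given $\ve w\in\mathbb Q^d$ and an integer $M\ge1$, one can compute in polynomial time $\tilde{\ve w}\in\Z^d$ with $\|\tilde{\ve w}\|_\infty\le2^{\Oh(d^3)}M^{\Oh(d^2)}$ such that $\ve w\ve x$ and $\tilde{\ve w}\ve x$ have the same sign for all integer $\ve x\in[-M,M]^d$.
\end{proposition}

\subsection{Scheduling Notation}

There are $n_j$ jobs of type $j$ and $m_i\ge1$ machines of kind $i$. We write $\ve n=(n_1,\dots,n_\tau)$ and $\ve p^i=(p^i_1,\dots,p^i_\tau)$, and we assume $\pmax\ge2$. A \emph{configuration} of kind $i$ is a vector $\ve c\in\N^\tau$ with $\ve c\le\ve n$; for makespan we also require $\ve p^i\ve c\le T_i$. Let $\CC^i$ be the set of these configurations. A \emph{schedule} gives each machine a configuration of its kind, with total $\ve n$.

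The \emph{cost} $f^i(\ve c)$ is zero for makespan. For $\wC$ it is the optimum of the jobs $\ve c$ on one machine of kind $i$. To describe it, fix $i$, number the types so that $\rho_j=w_j/p^i_j$ is non-increasing, and put $\rho_{\tau+1}=0$ and $z_j(\ve c)=\sum_{l\le j}p^i_lc_l$. This order is optimal by Smith's rule~\cite{Smith}, and so
\begin{equation}\label{eq:smith}
f^i(\ve c)=\frac12\sum_{j}(\rho_j-\rho_{j+1})\,z_j(\ve c)^2+\frac12\sum_j w_jp^i_jc_j .
\end{equation}

An instance of $P|HM|\Cmax$ with $m$ machines is \emph{exact} if its total processing time is $mT$. Give its jobs the weights $w_j=p_j$. A machine of load $\lambda$ then contributes $(\lambda^2+\sum p_j^2)/2$ to $\wC$, with the sum over its jobs. The sum of the squared loads is at least $mT^2$, with equality only if every load is $T$. Hence every exact instance is also an instance of $\wC$ with the same $\tau$ and $\pmax$ and the same answer.

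\subsection{Huge $N$-fold Integer Programming}

We need only a special case. Given $E\in\Z^{s\times t}$, $\ve b\in\Z^s$, positive bounds $\ve u\in\N^t$, a set $R\subseteq[t]$ with targets $\beta_i$, and $N$ in binary, find \emph{bricks} $\ve x^1,\dots,\ve x^N\in\Z^t$ with
\begin{equation}\label{eq:huge}
E\ve x^h=\ve b,\quad \ve 0\le\ve x^h\le\ve u\quad(h\in[N]),\qquad\quad \sum_{h}x^h_i=\beta_i\quad(i\in R).\tag{HugeIP}
\end{equation}
In the terms of~\cite{KK}, there is one block type, there are $|R|$ linking constraints, and the objective is zero.

\subsection{Configuration LP}

The Configuration LP of a scheduling instance has a variable $y(i,\ve c)\ge0$ for each $\ve c\in\CC^i$:
\begin{equation}\label{eq:lp}
\min\sum_{i,\ve c}f^i(\ve c)\,y(i,\ve c):\qquad\sum_{i,\ve c}y(i,\ve c)\,\ve c=\ve n,\qquad\sum_{\ve c}y(i,\ve c)=m_i\quad(i\in[\kappa]).\tag{ConfLP}
\end{equation}
Its integer solutions are the schedules. Proposition~\ref{prop:es}, with the cost as an extra row, shows that all our scheduling problems are in $\NP$, also with deadlines or assignment costs.

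\begin{proposition}[Knop and Kouteck\'y~{\cite[Sections 2 and 3]{KK}}]\label{prop:lp}
For both objectives one can, in time polynomial in $\size I$ and $\pmax$, find an optimum of \eqref{eq:lp} with at most $\tau+\kappa$ nonzero entries, or detect that it is infeasible.
\end{proposition}

This covers deadlines as well. They are the right-hand sides of the blocks, which the algorithm of~\cite{KK} allows to depend on the kind.

\section{Compressing High Multiplicity Scheduling}

Throughout this section,
\[
G=\tau\pmax,\qquad s=\tau+\kappa,\qquad K=(s+1)(2\tau G+1)^\tau,\qquad D=(K+s+1)G .
\]
Note that $\log D=\Oh(\tau\log(\tau\kappa\pmax))$.

\subsection{Exchanging Jobs}

The first lemma is a version of the hill-cutting lemma of~\cite{KK} with a smaller bound.

\begin{lemma}\label{lem:exchange}
Let $\ve c,\ve c'\in\CC^i$. Then $\ve c'-\ve c$ is a sum of nonzero integer vectors $\ve g\sqsubseteq\ve c'-\ve c$ with $\|\ve g\|_\infty\le G$, called \emph{parts}, such that every sum $\ve u$ of some of the parts satisfies
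\[
\ve c+\ve u,\ \ve c'-\ve u\in\CC^i\qquad\text{and}\qquad f^i(\ve c+\ve u)+f^i(\ve c'-\ve u)\le f^i(\ve c)+f^i(\ve c').
\]
\end{lemma}

\begin{proof}
Number the types as in~\eqref{eq:smith}, or arbitrarily for makespan. Let $\ve v=\ve c'-\ve c$, and write $\hat{\ve x}=(\ve x,\ve z(\ve x))$ for any vector $\ve x$. For $\lambda>0$, take the indicator vectors of the maximal intervals of indices on which $z_j(\ve v)>\lambda$, and the negated indicator vectors of those on which $z_j(\ve v)<-\lambda$. Integrating over $\lambda$ expresses $\ve z(\ve v)$ as a nonnegative combination of these signed indicators.

The signed indicator of $\{a,\dots,b-1\}$ is a positive multiple of $\ve z(\ve g)$, where $\ve g=\pm(p^i_b\ve e_a-p^i_a\ve e_b)$, or $\ve g=\pm\ve e_a$ if $b=\tau+1$. By maximality of the interval, every nonzero coordinate of $\hat{\ve g}$ has the same sign as the corresponding coordinate of $\hat{\ve v}$. As $\ve z$ is a linear bijection, Carath\'eodory's theorem gives $\ve v=\sum_{l\le\tau}\lambda_l\ve g_l$ with such vectors $\ve g_l$ and $\lambda_l\ge0$. The parts are $\lfloor\lambda_l\rfloor$ copies of each $\ve g_l$, together with the remainder if it is nonzero. The remainder is integral and has norm at most $\tau\pmax$.

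Every sum $\ve u$ of parts satisfies $\hat{\ve u}\sqsubseteq\hat{\ve v}$. So each coordinate of $\hat{\ve c}+\hat{\ve u}$ and of $\hat{\ve c}'-\hat{\ve u}$ lies between the corresponding coordinates of $\hat{\ve c}$ and $\hat{\ve c}'$. Both claims follow, because $\CC^i$ is defined by bounds on the coordinates of $\hat{\ve x}$, and $f^i$ is separable convex in them.
\end{proof}

\begin{lemma}[Balancing]\label{lem:balance}
Any nonnegative rational weighting of $\CC^i$ can be replaced by one with the same total weight, the same weighted sum, and no larger cost, whose support has $\ell_\infty$-diameter at most $G$. Integral weightings remain integral.
\end{lemma}

\begin{proof}
After scaling, the weighting is a multiset. Among all multisets of the same cardinality and sum and of no larger cost, take one minimizing $\sum\|\ve c\|_2^2$. Suppose that two members have $|c'_j-c_j|>G$. Choose a part $\ve g$ of $\ve c'-\ve c$ with $g_j\ne0$, and replace $\ve c,\ve c'$ by $\ve c+\ve g,\ve c'-\ve g$. The cost does not increase, and $\sum\|\ve c\|_2^2$ drops by $2\ve g(\ve c'-\ve c-\ve g)>0$, a contradiction.
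\end{proof}

\subsection{Reducing by Proximity}

Let $\ve y$ be the optimum from Proposition~\ref{prop:lp}. Define
\[
\bar y(i,\ve c)=\max\{0,\lfloor y(i,\ve c)\rfloor-K\},\qquad \ve y'=\ve y-\bar{\ve y},\qquad m'_i=\sum_{\ve c}y'(i,\ve c),\qquad \ve b^i=\sum_{\ve c}y'(i,\ve c)\,\ve c .
\]
Each $m_i'$ is a positive integer, and $\sum_im'_i\le s(K+1)$.

\begin{lemma}\label{lem:proximity}
If a schedule exists, then some optimal schedule has the following form. For all $i$ and $\ve c$ it gives configuration $\ve c$ to $\bar y(i,\ve c)$ machines of kind $i$. Each of the other $m'_i$ machines of kind $i$ has a configuration within $\ell_\infty$-distance $D$ of $\ve b^i/m'_i$.
\end{lemma}

\begin{proof}
For each kind $i$, the fractional parts of the values $y(i,\ve c)$ sum to an integer $\phi_i$, and $\sum_i\phi_i\le s$. Applying Lemma~\ref{lem:balance} to these fractional parts gives another optimum of \eqref{eq:lp}. If $\phi_i>0$, let $\tilde{\ve c}^i$ be a configuration in the support of the balanced weighting. It is within distance $G$ of the mean of that weighting.

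Give every machine $h$ a \emph{target} $\ve x_h$. Among the machines of kind $i$, let $\lfloor y(i,\ve c)\rfloor$ have target $\ve c$, and let the other $\phi_i$ have target $\tilde{\ve c}^i$. Then $\|\sum_h\ve x_h-\ve n\|_\infty\le sG$. Write $f_h$ for the cost function of machine $h$. All targets lie in the support of an optimum. By complementary slackness, there is therefore a vector $\boldsymbol\alpha$ such that each $\ve x_h$ minimizes $f_h(\ve c)-\boldsymbol\alpha\ve c$ over the configurations of its kind.

Take an optimal schedule $(\ve c_h)$ minimizing $\sum_h\|\ve x_h-\ve c_h\|_1$, and split each $\ve x_h-\ve c_h$ into parts. We claim that there are fewer than $K$ parts in total. Suppose not. Add $s$ integer vectors of norm at most $G$ so that the total becomes zero, and order all vectors by Proposition~\ref{prop:steinitz}. The added vectors cut the sequence into $s+1$ runs, one of which has at least $(2\tau G+1)^\tau$ parts. Two partial sums along this run coincide, so a nonempty set of parts sums to zero.

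Let $\ve u_h$ be the sum of the parts in this set that belong to $h$. Then $(\ve c_h+\ve u_h)$ is a schedule, and
\[
f_h(\ve c_h+\ve u_h)-f_h(\ve c_h)\le f_h(\ve x_h)-f_h(\ve x_h-\ve u_h)\le\boldsymbol\alpha\ve u_h .
\]
Summing over $h$ shows that it is optimal. It is strictly closer to the targets, a contradiction.

Thus fewer than $K$ machines miss their target, and we can set aside $\bar y(i,\ve c)$ machines of kind $i$ with $\ve c_h=\ve x_h=\ve c$. The configurations of the other machines of kind $i$ sum to a vector within distance $(K+s)G$ of $\ve b^i$. Applying Lemma~\ref{lem:balance} to them finishes the proof.
\end{proof}

\subsection{The Reduced Instance}

\thmUpper*

\begin{proof}
Reject if \eqref{eq:lp} is infeasible. Otherwise remove the machines counted by $\bar{\ve y}$ together with their jobs. On each remaining machine of kind $i$, place the jobs
\[
\ve q^i=\max\{\ve 0,\lfloor\ve b^i/m'_i\rfloor-D\ve 1\}
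\]
in advance. By Lemma~\ref{lem:proximity}, these decisions extend to an optimal schedule if any schedule exists. The jobs left over are $\ve n'=\sum_i(\ve b^i-m'_i\ve q^i)$, and $0\le n'_j\le s(K+1)(D+1)$. So each $n'_j$ and each $m'_i$ has $\Oh(\tau\log(\tau\kappa\pmax))$ bits.

For makespan, set $T_i'=\min\{T_i-\ve p^i\ve q^i,\ \pmax\|\ve n'\|_1\}$. This is nonnegative, because $\ve q^i$ is at most a convex combination of configurations. The instance $(\ve n',\ve m',\ve T')$ is equivalent to the input. It consists of $\tau+2\kappa$ numbers of the above length and of $\tau\kappa$ processing times, which proves~(a).

For $\wC$, Smith's rule shows that two jobs of types $j$ and $l$ on a machine of kind $i$ cause a delay cost of $\min\{w_jp^i_l,w_lp^i_j\}$. Hence
\[
f^i(\ve q^i+\ve c)=f^i(\ve q^i)+f^i(\ve c)+\sum_j\gamma^i_jc_j,\qquad\text{where}\quad\gamma^i_j=\sum_lq^i_l\min\{w_jp^i_l,w_lp^i_j\}.
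\]
Subtracting the constant terms and the cost of the removed machines from $\theta$ gives an equivalent instance with assignment costs and a bound $\theta'$. If $\kappa=1$, the total assignment cost is constant, and we subtract it too. We may then assume $0\le\theta'\le w_{\max}\pmax\|\ve n'\|_1^2$, which gives the last bound of the theorem.

Finally, fix any assignment of the jobs and any order on each machine, without idle time. Its value minus $\theta'$ is a linear function of $(\ve w,\boldsymbol\gamma,\theta')$, with integer coefficients of absolute value at most $M=\pmax\|\ve n'\|_1^2+1$. We apply Proposition~\ref{prop:ft} to this vector, whose dimension is $d=\Oh(\tau\kappa)$. This preserves the answer and the signs of the entries, and leaves $\Oh(d^4+d^3\log M)$ bits, which proves~(b).
\end{proof}

\subsection{Kernels}

\begin{proof}[Proof of Corollary~\ref{cor:kernels}]
(a) If $\size I\le\pmax^\varepsilon$, output $I$. Otherwise Theorem~\ref{thm:upper} runs in polynomial time.

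(b) If $\pmax\le\size I$, use Theorem~\ref{thm:upper}. Otherwise there are fewer than $\pmax$ jobs and machines. The multiplicities are then already short, and it suffices to cap $T$ at the total processing time or to apply Proposition~\ref{prop:ft} as above.

(c) Write $p=\pmax$; we may assume $p\le\size I$. A machine of speed $\sigma$ processes a job of length $p_j$ in time $p_j/\sigma$, so it is a unit-speed machine with deadline $\lfloor\sigma T\rfloor$. Reject if the total length exceeds the sum of the deadlines, and otherwise add unit jobs until the two agree. Call a machine \emph{big} if its deadline is at least $2p^3$, and let $B$ be the number of big machines. If $B=0$, Theorem~\ref{thm:upper}(a) applies with $\kappa\le2p^3$, so let $B\ge1$. The next claim is a variant of an argument of Rohwedder~\cite{Rohwedder}.

\begin{claim}
Let a set of jobs contain at least $pB$ jobs of length $a$, and let it be divided into $B$ classes with loads $L_h$. Suppose that $L'_h\ge p^2$ and $L'_h\equiv L_h\pmod a$ for all $h$, and that $\sum L'_h=\sum L_h$. Then the set can be divided into classes with loads $L'_h$.
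\end{claim}

To see this, put aside $pB$ jobs of length $a$. Any $a$ jobs contain a nonempty \emph{bundle} whose load is divisible by $a$. Remove such bundles until every class has fewer than $a$ jobs, and hence load below $p^2$. Now reinsert the bundles one by one, treating $L'_h$ as capacities. The total free space is always at least $apB$, so some class has room $ap$, which suffices for any bundle. In the end every gap is a multiple of $a$, and the jobs put aside fill the gaps. This proves the claim.

For each length $a$ with at least $pB$ jobs, define $I_a$ as follows. Delete $pB$ jobs of length $a$ and lower each big deadline by $ap$. Then change these deadlines by multiples of $a$, keeping their sum, so that all are at least $p^2$ and all but one are below $p^2+a$.

If $I_a$ is feasible, return $p$ of the deleted jobs to each big machine; the claim then gives a schedule for $I$. Conversely, in a schedule for $I$ the big machines have total load at least $2p^3B$. So for some $a$ they hold at least $2pB$ jobs of length $a$. After deleting $pB$ of these, the claim gives a schedule for $I_a$.

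Each $I_a$ has $\Oh(p^3)$ distinct deadlines, so Theorem~\ref{thm:upper}(a) shrinks it to $\Oh(p^4\log p)$ bits. Deciding whether one of these at most $p$ instances is feasible is a problem in $\NP$, and a polynomial kernel follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Write $p=\pmax$. Since $\tau\le p$, the first statement is Corollary~\ref{cor:kernels}(a) with $\kappa=1$. For the second, we start from this kernel and return to the standard encoding with only a polylogarithmic loss.

By Lemma~\ref{lem:balance}, we may place $\max\{0,\lfloor n_j/m\rfloor-G\}$ jobs of each type $j$ on every machine in advance. After that, no machine needs more than $2G+1$ jobs of any type, so we may cap $T$ at $p^{\Oh(1)}$. Reject if a job is longer than $T$ or the total length exceeds $mT$, and otherwise add unit jobs to make the instance exact. Let $n_a$ now denote the number of jobs of length $a$.

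We use the one-cut model of Dyckhoff~\cite{Dyckhoff}, with repeated halving as in~\cite{JR}. Let $S$ be the set of all $a\in[T]$ with $|a-T/2^i|\le p$ for some $i\in\N$. It has $\Oh(p\log p)$ elements and contains all $a\le\min\{p,T\}$. For $b,c,b+c\in S$, let $x_{b,c}\in\N$ count the cuts of a piece of length $b+c$ into pieces of lengths $b$ and $c$. With brackets denoting indicators, consider the system
\[
m\,[a=T]+\sum_{b,c}\bigl([b=a]+[c=a]-[b+c=a]\bigr)\,x_{b,c}=n_a\qquad(a\in S).
\]
A solution gives a schedule, by performing the cuts in decreasing order of $b+c$. Conversely, a set of jobs of load $a>p$ splits into two nonempty sets whose loads are within $p/2$ of $a/2$. Splitting each machine recursively in this way, and arbitrarily once the load is at most $p$, uses only loads in $S$. So the system is solvable if and only if the instance is feasible.

Adding all equations bounds $\sum x_{b,c}$ by the number of jobs, which has $\Oh(p\log p)$ bits. By Proposition~\ref{prop:es}, a solution needs only $\Oh(p\log^2p)$ nonzero entries. A multitape Turing machine can guess these entries and check them, by sorting and adding, in $t=p^2\log^{\Oh(1)}p$ steps. This yields an equivalent 3-CNF formula with $\Oh(t\log t)$ clauses~\cite{Cook}. Write the formula as a linear system with binary variables and slack variables, and apply Lemma~\ref{lem:sparse} below with $U,\rho=\Oh(1)$. We obtain $p^2\log^{\Oh(1)}p$ jobs, each of length at most $p^{2+o(1)}$.
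\end{proof}

\section{Encoding Integer Programs as Scheduling Instances}

\subsection{Vector Matching}

In \emph{vector matching} we are given $g$ groups of items, positive quotas $r_1,\dots,r_g$, and a number $m$. Group $j$ has $mr_j$ items, given with multiplicities, and each item carries an integer vector. The task is to partition the items into $m$ \emph{bins}, each having exactly $r_j$ items of every group $j$ and vector sum zero. The next lemma is the usual aggregation of equations (cf.~\cite{JKMS,JOP}).

\begin{lemma}\label{lem:vector}
Let $r=\sum_jr_j$, and let $W_i$ bound the absolute values in coordinate $i$. Vector matching reduces in polynomial time to an exact instance of $P|HM|\Cmax$ with
\[
\pmax\le3(r+1)^g\prod_i(2rW_i+1)\qquad\text{and}\qquad T\le r\pmax .
\]
Apart from trivial no-instances, there is one job per item, and items with the same group and vector give jobs of the same type.
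\end{lemma}

\begin{proof}
If the sum of all vectors is nonzero, output a fixed exact no-instance. Otherwise let $B_i=\prod_{l<i}(2rW_l+1)$, let $B$ be the product over all coordinates, and put $\varphi(\ve v)=\sum_iB_iv_i$. If $\ve v$ is a sum of at most $r$ item vectors, then $|\varphi(\ve v)|<B/2$, and $\varphi(\ve v)=0$ only for $\ve v=\ve 0$.

Let $Q=r+1$. An item of group $j$ with vector $\ve v$ becomes a job of length $\varphi(\ve v)+B(Q^{j-1}+Q^g)$. There are $m$ machines, and $T=B(\sum_jr_jQ^{j-1}+rQ^g)$. The instance is exact, and a matching gives a schedule.

Conversely, every job is longer than $BQ^g$, while $T<(r+1)BQ^g$. So in a schedule each machine has exactly $r$ jobs and load exactly $T$. Reducing modulo $B$ shows that its vectors sum to zero. Uniqueness of base-$Q$ expansions then shows that it has $r_j$ items of group $j$.
\end{proof}

\subsection{Sparse Systems}

We use Behrend's construction~\cite{Behrend} in the form of a coloring.

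\begin{lemma}\label{lem:behrend}
There is an efficiently computable coloring $\chi$ of $\{0,\dots,2^\nu-1\}$ with $2^{\Oh(\sqrt\nu)}$ colors and the following property. If $1\le a\le4$, the numbers $x,x_1,\dots,x_a$ have the same color, and $x_1+\dots+x_a=ax$, then $x_1=\dots=x_a=x$.
\end{lemma}

\begin{proof}
Let $h=\lceil\sqrt\nu\rceil+2$ and $q=2^h$, and write each number with $h$ digits in base $q$. Its color records $\lfloor4d/q\rfloor$ for every digit $d$, and the sum of the squared digits. Corresponding digits of equally colored numbers differ by less than $q/4$. Hence $\sum_l(x_l-x)=0$ holds digit by digit. The digit vector of $x$ is thus an average of vectors of the same Euclidean norm as itself, so they all coincide.
\end{proof}

\begin{lemma}\label{lem:sparse}
Let $A\ve x=\ve b$ be a system over $\N$ with integer data and no zero row or column. Let $L\ge2$ be the sum of the absolute values of the entries of $A$, and let $\rho$ be the largest such sum over one row. Suppose we know $U\ge1$ such that, if the system is solvable, it has a solution with entries at most $U$. In time polynomial in $L$, $\size{\ve b}$, and $\log U$, one can construct an equivalent exact instance of $P|HM|\Cmax$ with
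\[
\pmax,\,T\le L\cdot2^{\Oh(\sqrt{\log L})}
\]
and with $\Oh(\rho UL\log L)$ jobs.
\end{lemma}

\begin{proof}
\emph{Step 1: making the system local.}
View the system as having $L$ terms of the form $\pm x_v$, and let $\nu=\lceil\log L\rceil$. The Bene\v s network has the nodes $(l,x)$ with $0\le l\le2\nu$ and $0\le x<2^\nu$; we call $x$ the \emph{position}. Each arc joins consecutive levels and changes at most one bit of the position. Any matching between the first and the last level can be realized by node-disjoint paths, which can be found in polynomial time~\cite[Section~3.2]{Leighton}.

List the terms along the first level, grouped by variable, and along the last level, grouped by equation. Join the two places of each term by a path. Introduce a variable for every node on these paths. Require equality along each path, and between neighboring first-level nodes that belong to the same original variable.

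On the last level, evaluate each original equation $i$ by running sums $\sigma_x=\sigma_{x-1}\pm y_x$, where $y_x$ is the variable of the node at position $x$. For the first term, the constant $\rho U$ takes the place of $\sigma_{x-1}$. The last running sum must equal $\rho U+b_i$. Let all variables range over $\{0,\dots,U'\}$, where $U'=2\rho U$. Finally, give each variable $y$ a partner $\bar y$ at the same position, with $y+\bar y=U'$, and replace each term $-y$ by $\bar y-U'$.

The new system is equivalent to the old one. Assign to each equation the position of one of its variables. Then:
\begin{enumerate}[(i)]
\item each equation $R$ has the form $\sum_{v\in R}v=\beta_R$ with $|R|\le3$, and each variable occurs in between one and four equations;
\item each position holds $\Oh(\nu)$ variables and equations;
\item if $v\in R$, then $|\pos(v)-\pos(R)|$ is zero or a power of two.
\end{enumerate}
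We may assume $0\le\beta_R\le|R|U'$, since otherwise we output a fixed no-instance.

\emph{Step 2: making it regular.}
An equation shares variables with at most nine others. So we can greedily divide the equations into classes $1,\dots,10$, with no variable occurring twice in a class. Add a disjoint copy of the system, with the same positions and classes, in which $\beta_R$ is replaced by $|R|U'-\beta_R$. If the system is solvable, the doubled system has a solution in which every variable and its copy sum to $U'$.

Add an empty class $11$. For each $j\in[11]$, let $V_j$ be the set of variables that occur in no equation of class $j$. Add to class $j$ the \emph{blank} equation $\sum_{v\in V_j}v=|V_j|U'/2$, which the solution just described satisfies. The system remains equivalent, and every variable $v$ now lies in exactly one equation $R_j(v)$ of each class $j$.

The \emph{signature} of a non-blank equation $R$ consists of its rank among the equations at its position, together with the set
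\[
\bigl\{\bigl(\pos(v)-\pos(R),\ \chi(\pos(v))\bigr):v\in R\bigr\},
\]
where $\chi$ is the coloring of Lemma~\ref{lem:behrend}. By (i)--(iii) there are $2^{\Oh(\sqrt\nu)}$ signatures, and we number them by positive integers. Blank equations get signature $0$ and position $0$.

\emph{Step 3: the items.}
There are twelve groups, all with quota one. Group $0$ has $U'$ items for each variable. Group $j\in[11]$ has, for each equation $R$ of class $j$, exactly $\beta_R$ items marked \emph{on} and $|R|U'-\beta_R$ items marked \emph{off}. All groups have the same size, which is $\Oh(U'L\log L)$. The vectors have the following coordinates; unspecified entries are zero.
\begin{itemize}
\item \emph{Position.} An item of $R$ has $\pos(R)$. An item of $v$ has $-\sum_j\pos(R_j(v))$.
\item \emph{Signature $j$, for $j\in[10]$.} An item of an equation of class $j$ has the signature of that equation. An item of $v$ has minus the signature of $R_j(v)$.
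\item \emph{State.} On-items have $1$ in classes $1,\dots,10$, and $-10$ in class $11$.
\end{itemize}

We claim that a bin with an item of $v$ sums to zero if and only if its other items belong to $R_1(v),\dots,R_{11}(v)$ and are all on or all off. Sufficiency is clear, and the state coordinate forces the marks to agree. Suppose that the bin sums to zero and that its item of group $j$ belongs to $R'_j$. Then $R'_j$ and $R_j(v)$ have the same signature. In particular, they are equal if one of them is blank.

For each of the $a\le4$ non-blank classes put
\[
x_j=\pos(R'_j)+\pos(v)-\pos(R_j(v)).
\]
Since the signatures agree, $x_j$ is the position of a variable of $R'_j$, and $\chi(x_j)=\chi(\pos(v))$. The position coordinate gives $\sum x_j=a\pos(v)$. By Lemma~\ref{lem:behrend}, every $x_j$ equals $\pos(v)$. So $R'_j$ and $R_j(v)$ have the same position and the same rank, and are equal. This proves the claim.

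By the claim, matchings correspond to solutions: the value of $v$ is the number of its bins that are on. The position coordinate is bounded by $4\cdot2^\nu$, and each of the eleven other coordinates by $2^{\Oh(\sqrt\nu)}$. Lemma~\ref{lem:vector} completes the proof.
\end{proof}

\subsection{Huge $N$-fold IP}

\begin{lemma}\label{lem:bricks}
\eqref{eq:huge} reduces in polynomial time to an exact instance of $P|HM|\Cmax$ with $\Oh(t)$ job types and $\Oh(N\|\ve u\|_1)$ jobs. Moreover, $\log\pmax$ is polynomial in $\size{E,\ve b,\ve u}$, independently of $N$ and of the targets.
\end{lemma}

\begin{proof}
We may assume $0\le\beta_i\le Nu_i$ for $i\in R$. We build a vector matching instance with $2N$ bins and vectors in $\Z^s\times\Z^R$. Let $E_i$ be the $i$-th column of $E$, and let $\ve u_R$ be the restriction of $\ve u$ to $R$.
\begin{itemize}
\item Group $0$ has quota one. It has $N$ \emph{plain} items $(-\ve b,\ve 0)$ and $N$ \emph{mirror} items $(\ve b-E\ve u,-\ve u_R)$.
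\item Group $i\in[t]\setminus R$ has quota $u_i$. It has $Nu_i$ on-items $(E_i,\ve 0)$ and $Nu_i$ off-items $(\ve 0,\ve 0)$.
\item Group $i\in R$ has quota $u_i$. It has $\beta_i$ on-items $(E_i,\ve 0)$ and $Nu_i-\beta_i$ off-items $(\ve 0,\ve 0)$. It also has $Nu_i-\beta_i$ on-items $(E_i,\ve e_i)$ and $\beta_i$ off-items $(\ve 0,\ve e_i)$.
\end{itemize}
Given a solution, make two bins for each brick $\ve x$. The plain bin takes $x_i$ on-items of group $i$, and the mirror bin takes $u_i-x_i$. Both fill their quotas with off-items, and for $i\in R$ the mirror bin uses the items carrying $\ve e_i$. These bins sum to zero and use every item once.

Conversely, in a matching the last $|R|$ coordinates force the items carrying $\ve e_i$ into mirror bins, where they fill the whole quota of group $i$. So the plain bins hold exactly $\beta_i$ on-items of each group $i\in R$. The numbers of on-items in the plain bins therefore form a solution of \eqref{eq:huge}. Now apply Lemma~\ref{lem:vector}.
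\end{proof}

\section{Lower Bounds}

\subsection{Hidden Indices}

Fix $k\ge2$. A \emph{formula} is a 3-CNF formula with at most $k$ clauses over a fixed set of $3k$ variables, with no variable repeated in a clause. There are $2^{\Oh(k\log k)}$ formulas. An \emph{array} $\Psi$ consists of formulas $\psi_{h,a}$ for $h\in[\ell]$ and $a\in\{0,1\}$. It \emph{points to} $\ve j\in\{0,1\}^\ell$ if $\psi_{h,a}$ is satisfiable exactly when $a=j_h$. For a nonempty set $J\subseteq\{0,1\}^\ell$, a \emph{table} is a vector $Y\in\{0,1\}^J$.

\begin{lemma}[Hidden index]\label{lem:index}
Let $F(\Psi,Y)$ be computed by a circuit of size $S$ with at most $|J|/2$ output bits. Suppose that, whenever $\Psi$ points to some $\ve j\in J$, the bit $Y_{\ve j}$ is determined by $\Psi$ and $F(\Psi,Y)$. Then the unsatisfiable formulas are recognized by a nondeterministic circuit of size polynomial in $S$, $|J|$, $k$, and $\ell$.
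\end{lemma}

\begin{proof}
Say that $\Psi$ \emph{excludes} $\ve j$ if there are tables $Y,Y'$ with $Y_{\ve j}\ne Y'_{\ve j}$ and $F(\Psi,Y)=F(\Psi,Y')$. A nondeterministic circuit can verify this by guessing the two tables. An array that points to $\ve j$ does not exclude $\ve j$. On the other hand, every array excludes at least half of $J$. Indeed, the entries of $Y$ at all non-excluded indices can be recovered from the at most $|J|/2$ bits of $F(\Psi,Y)$.

A \emph{test} $\vartheta$ consists of an index $\ve j\in J$ and an array with one entry missing. Let $\vartheta(\phi)=1$ if the array completed by the formula $\phi$ excludes $\ve j$, and let $\vartheta(\phi)=0$ otherwise.

Consider any distribution on pairs $(\phi^0,\phi^1)$, where $\phi^0$ is unsatisfiable and $\phi^1$ is satisfiable, and let $\mathcal D^0,\mathcal D^1$ be its marginals. For $0\le g\le\ell$, run the following experiment. Draw $\ve j$ uniformly from $J$. Then, independently, draw $\psi_{h,j_h}$ from $\mathcal D^1$ for $h\le g$, and draw all other entries from $\mathcal D^0$. Let $\pi_g$ be the probability that $\Psi$ excludes $\ve j$.

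For $g=0$ the array is independent of $\ve j$, so $\pi_0\ge1/2$. For $g=\ell$ it points to $\ve j$, so $\pi_\ell=0$. Hence $\pi_{g-1}-\pi_g\ge1/(2\ell)$ for some $g$. These two experiments differ only in the entry $\psi_{g,j_g}$. Fixing $\ve j$ and all other entries suitably, we obtain a test with
\[
\mathbb E\bigl[\vartheta(\phi^0)-\vartheta(\phi^1)\bigr]\ge\frac1{2\ell}.
\]

By the minimax theorem, there is a single distribution on tests under which this inequality holds for every fixed pair $(\phi^0,\phi^1)$. Sample $\Oh(\ell^2k\log k)$ tests from it. By Hoeffding's inequality and a union bound over all pairs, some sample has the property that every unsatisfiable formula passes more of its tests than every satisfiable formula. Build this sample into the circuit, along with the smallest number of its tests that an unsatisfiable formula passes. The circuit guesses witnesses for that many tests and verifies them.
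\end{proof}

We always use the lemma in the same way. From $\Psi$ and $Y$ we build an instance which, if $\Psi$ points to $\ve j\in J$, is feasible exactly when $Y_{\ve j}=1$. A compression of this instance to $o(|J|)$ bits, padded to a fixed length, then serves as $F$. If everything takes time polynomial in $k$, we conclude that $\collapse$.

The array is read by the following \emph{pointer constraints}. There are binary variables $o$ and $a_1,\dots,a_\ell$ with $a_h\le o$. For each $h$ there are $3k$ further binary variables, which form a truth assignment. Under this assignment, each clause of $\psi_{h,1}$ must have at least $a_h$ true literals, and each clause of $\psi_{h,0}$ at least $o-a_h$. With slack variables, these constraints form a system of equations with $\Oh(k\ell)$ terms and coefficients $\pm1$. If $\Psi$ points to $\ve j$, the feasible values of $(o,\ve a)$ are exactly $(0,\ve 0)$ and $(1,\ve j)$.

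\subsection{The Exponent Two}

\thmMain*

\begin{proof}[Proof of (b) and (c)]
Let $\ell=\ell'+\ell''$, $J=\{0,1\}^{\ell'}\times\{0,1\}^{\ell''}$, and $\lambda=2^{\ell''}$. View the table as $2^{\ell'}$ rows of $\lambda$ bits. Let $\beta_{\ve i}<2^\lambda$ be row $\ve i$, read as a binary number.

Take the pointer constraints with $o=1$, and split $\ve a=(\ve a',\ve a'')$ accordingly. Add a binary variable $u_{\ve i}$ for each column $\ve i\in\{0,1\}^{\ell''}$, and let $u$ be the number with these bits. The Hamming distance $d(\cdot,\ve i)$ from a fixed vector $\ve i$ is an affine function of binary variables. We require
\[
|u-\beta_{\ve i}|\le2^\lambda d(\ve a',\ve i)\quad\text{for every row }\ve i,\qquad\qquad u_{\ve i}\ge1-d(\ve a'',\ve i)\quad\text{for every column }\ve i .
\]
The first family says that $u=\beta_{\ve a'}$, and the second that bit $\ve a''$ of $u$ is one. So if $\Psi$ points to $\ve j$, the system is solvable exactly when $Y_{\ve j}=1$.

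To avoid large coefficients, compute $u$ by Horner's rule with $\Oh(\lambda)$ terms. Compute each product $2^\lambda a_h$ once, by $\lambda$ doublings, and use it in all rows. Each inequality then has $\Oh(\ell)$ terms, and its large constants are on the right-hand side. After adding slack variables, Lemma~\ref{lem:sparse} applies with
\[
L=\Oh\bigl(\ell(k+2^{\ell'}+\lambda)\bigr),\qquad\rho=\Oh(\ell),\qquad U=\Oh(\ell2^\lambda).
\]

Choose $k\le2^{\ell'}<2k$ and $k^{1-\delta}\le\lambda<2k^{1-\delta}$, where $0\le\delta<1$. Then $|J|\ge k^{2-\delta}$ and $L=\Oh(k\log k)$. We obtain an exact instance with $2^{\Oh(k^{1-\delta})}$ jobs and with $\pmax\le k\,2^{c\sqrt{\log k}}$, for an absolute constant $c$.

For (b), take $\delta=0$ and $C>2c$. The high-multiplicity instance is built in polynomial time, and the assumed compression has $o(k^2)$ bits. Lemma~\ref{lem:index} gives $\collapse$.

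For (c), we may assume $\varepsilon<1$, and we take $\delta=\varepsilon/2$. Listing all jobs and running the assumed compression takes time $2^{\Oh(k^{1-\delta})}$. The output has $k^{2-\varepsilon+o(1)}=o(|J|)$ bits. Lemma~\ref{lem:index} gives nondeterministic circuits of size $2^{\Oh(k^{1-\delta})}$, contradicting (H).
\end{proof}

\begin{remark}\label{rem:H}
Suppose that every problem in $\NP$ can be solved on inputs of length $x$ in time $2^{\Oh(x^\delta)}$, for every $\delta>0$. Then $P||\Cmax$ has a compression to $\Oh(\pmax^{1+\varepsilon})$ bits. Indeed, an instance with $n$ jobs has a high-multiplicity encoding of $\Oh(\pmax\log(n\pmax))$ bits. If $\log n\le\pmax^\varepsilon$, we output this encoding. Otherwise its length is polylogarithmic in $n$, and we solve it in time polynomial in $n$.
\end{remark}

\subsection{Necessity of the Parameters}

\thmLimits*

\begin{proof}[Proof of (a) and (b)]
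Identify $\{0,1\}^\ell$ with the integers below $2^\ell$, and let $J$ be the set of primes among them. By Chebyshev's bound, $|J|=\Omega(2^\ell/\ell)$. Encode the table by the number
\[
\beta=\prod_{j\in J:\,Y_j=1}j .
\]
Let a brick consist of the pointer constraints and of a variable $z$ equal to the number with bits $\ve a$, computed by Horner's rule. It has $\Oh(k\ell)$ variables and equations, coefficients in $[-2,2]$, and bounds at most $\max\{3,2^\ell\}$. Take $N=\beta$ bricks, and require that their values of $z$ sum to $\beta$.

If $\Psi$ points to the prime $j$, the possible values of $z$ in a brick are $0$ and $j$. The instance is therefore feasible if and only if $j$ divides $\beta$, that is, if and only if $Y_j=1$. It is built in time polynomial in $k$ and $2^\ell$.

By Lemma~\ref{lem:bricks}, it is equivalent to an exact scheduling instance with $\tau+\log\pmax\le(k\ell)^{\Oh(1)}$. So a polynomial compression for any of the problems in (a) and (b) produces $\Oh((k\ell)^c)$ bits, for some integer $c$ that does not depend on $\ell$. With $\ell=(c+1)\lceil\log k\rceil$ this is $o(|J|)$, and Lemma~\ref{lem:index} applies.
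\end{proof}

\begin{proof}[Proof of (c)]
Let the table have $2^{\ell'}$ rows and $2^{\ell''}$ columns, with $k^c\le2^{\ell'}<2k^c$ and $k\le2^{\ell''}<2k$, and let $\ell=\ell'+\ell''$. We first build a Set Cover instance. There is an element for each clause of each formula in $\Psi$, an element for each column, and an \emph{address} element $(h,a)$ for each $h\le\ell'$ and $a\in\{0,1\}$. The sets are arranged in the following families. Each family has one more, private element, which lies in all of its sets.
\begin{itemize}
\item For each $h\in[\ell]$, a family of two sets $Z_{h,0},Z_{h,1}$. The set $Z_{h,a}$ contains all clauses of $\psi_{h,1-a}$. If $h\le\ell'$, it contains the address $(h,1-a)$. Otherwise it contains all columns whose bit $h-\ell'$ equals $1-a$.
\item For each $h\in[\ell]$ and each of the $3k$ variables, a family of two sets, one per truth value. Each contains the clauses of $\psi_{h,0}$ and $\psi_{h,1}$ that this value satisfies.
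\item One family with a set for each row $\ve i$. It contains the addresses $(h,i_h)$ and the columns in which row $\ve i$ has a one.
\end{itemize}
Let $r$ be the number of families. A cover by $r$ sets takes one set from each family. If $\Psi$ points to $\ve j=(\ve j',\ve j'')$, the clauses force the choice of $Z_{h,j_h}$ for all $h$. The uncovered addresses then force row $\ve j'$, and the only uncovered column is $\ve j''$. So a cover exists exactly when $Y_{\ve j}=1$.

Now create one job per element and one machine per set, and let $T$ be the number of elements. A job takes time $1$ on the machines whose sets contain it, and time $T+1$ elsewhere. If there are $\kappa$ machines, add $\kappa-r$ jobs that take time $T$ everywhere. They leave exactly $r$ machines free, so a schedule exists exactly when a cover does. We have $\tau=\Theta(k\log k)$, $\pmax=\Oh(\tau)$, and $\kappa=\Oh(\tau^c)$. Since $\tau^{c+1-\varepsilon}=o(k^{c+1})$ and $|J|\ge k^{c+1}$, Lemma~\ref{lem:index} applies.
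\end{proof}

\begin{proof}[Proof of (d)]
Under ETH, 3-Dimensional Matching with $k$ triples cannot be solved in time $2^{o(k)}$~\cite{JLL}. Let the elements be $0,\dots,q-1$, where $q\le3k$. Following~\cite{JOP}, we describe a brick with $\Oh(\log k)$ variables that selects a triple $\{e_1,e_2,e_3\}$ and computes $X=2^{e_1}+2^{e_2}+2^{e_3}$.

A choice between two linear equations in bounded variables can be expressed by one binary variable and $\Oh(1)$ inequalities with large coefficients. Repeat triples until their number is a power of two, and concatenate them into one number of $\Oh(k\log k)$ bits. Starting from this number, repeatedly split the current value $x$ into its two halves by $x=2^wH+H'$ with $0\le H'<2^w$, and choose $H$ or $H'$ as the next value. After $\Oh(\log k)$ rounds we have one triple, whose bits we read into binary variables. To compute $2^e$, start from $1$ and multiply by $2^{2^h}$ whenever bit $h$ of $e$ is one. After adding slack variables, the brick has $\Oh(\log k)$ variables and equations, and all numbers have $\Oh(k\log k)$ bits.

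Take $N=q/3$ bricks. A sum of $q$ powers of two equals $2^q-1$ only if there are no carries. So the values of $X$ sum to $2^q-1$ exactly when the selected triples are disjoint.

Now replace every variable by its $\lceil\log k\rceil^2$ digits in base $2^\lambda$, where $\lambda=\Oh(k/\log k)$. This only enlarges the coefficients. Require that each digit of $X$ sums, over all bricks, to the corresponding digit of $2^q-1$. This is equivalent, because disjoint triples produce no carries.

Lemma~\ref{lem:bricks} gives an instance with $\tau=\Oh(\log^3k)$ and $2^{\Oh(k/\log k)}$ jobs, whose lengths have $k^{\Oh(1)}$ bits. We can list all jobs and run a kernel in time $2^{o(k)}$. A kernel of size polynomial in $\tau$ could then be solved by brute force in time $2^{\log^{\Oh(1)}k}$, contradicting ETH.
\end{proof}

\section{Conclusions and Research Directions}

For makespan on identical machines, the optimal kernel size is $\pmax^{2\pm o(1)}$ in both encodings, under the stated assumptions. In the high-multiplicity setting, a factor of $2^{\Oh(\sqrt{\log\pmax})}$ remains between our bounds, and most of it comes from Behrend's coloring. On the upper side, a proximity bound of $2^{\Oh(\pmax)}$ for the Configuration LP would remove the logarithm.

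We have not determined the optimal exponent in two cases. For $P|HM|\wC$ with arbitrarily large weights it lies between $2$ and $4$, and the loss comes entirely from the Frank--Tardos step. For uniform machines, the exponent of the best compression lies between $2$ and $5$.

Finally, Lemma~\ref{lem:index} does not refer to scheduling. It may be useful for other problems with large numbers, where an instance can hold a long table but has no room to choose freely among its entries.

\end{document}
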